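\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sob}{\mathcal S}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\noindent\textbf{#1}}

\begin{document}
\title{Ground states for a critical $p$-Laplace equation: the effect of the exponent on the Brezis--Nirenberg threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider ground states of
\[
-\Delta_pu=\lambda u^{p-1}+u^{p^*-1},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
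\]
where $\Omega\subset\R^N$ is bounded and $p<N<p^2$. They exist above a threshold $\lambda_*>0$ and do not exist below it. For $p=2$, Druet proved a conjecture of Brezis: there is no ground state at $\lambda_*$, and $\lambda_*$ is the value beyond which the mass of the Green function is positive somewhere. We show that both statements are false for the $p$-Laplacian, even in convex domains. For every $N\ge3$, every $p$ close enough to $N$, and every sufficiently flat ellipsoid with two long axes, a ground state exists at $\lambda_*$, ground states exist for values of $\lambda$ at which the mass is negative everywhere, and positive solutions exist below $\lambda_*$. We also construct the mass in the whole range $p<N<p^2$ and prove that attainment at $\lambda_*$ is the only way in which Druet's theorem can fail. This was known for $2\le p<N<2p$. The proofs rest on a blow-up analysis with sharp tail estimates, Emden--Fowler variables, the Pohozaev identity, and a ground state representation on a cylinder.

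\medskip
\noindent\textbf{Keywords:} Brezis--Nirenberg problem; $p$-Laplacian; Critical dimensions; Green function; Emden--Fowler transformation.

\noindent\textbf{2020 Mathematics Subject Classification:} 35J92, 35B33, 35J08, 35B44, 35J20.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=\lambda u^{p-1}+u^{p^*-1},\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\tag{$\mathcal P_\lambda$}
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain of class $C^2$, $1<p<N$, $p^*:=\frac{Np}{N-p}$, and $0\le\lambda<\lambda_1$. Here $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta_pu=-\operatorname{div}(|\na u|^{p-2}\na u)$. A ground state is a solution that attains
\[
S_\lambda:=\inf_{v\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{Q_\lambda(v)}{\|v\|_{p^*}^p},\qquad Q_\lambda(v):=\int\big(|\na v|^p-\lambda|v|^p\big)\,dx .
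\]

The problem goes back to Brezis and Nirenberg \cite{BN} for $p=2$, and to Garc\'ia Azorero and Peral \cite{GP}, Egnell \cite{Eg}, and Guedda and V\'eron \cite{GV} for general $p$. The number $S_0$ is the best Sobolev constant $\Sob$, and $S_\lambda$ is attained whenever $S_\lambda<\Sob$. Existence is thus governed by the threshold
\[
\lambda_*:=\max\{\lambda\in[0,\lambda_1):\ S_\lambda=\Sob\}.
\]
One has $\lambda_*=0$ if $N\ge p^2$, and $\lambda_*>0$ if $N<p^2$. The latter dimensions are called critical, after Pucci and Serrin \cite{PS}. In them, one would like to identify $\lambda_*$ and to know whether a ground state exists at $\lambda_*$.

For $p=2$ the only critical dimension is $N=3$. In a ball, $\lambda_*=\lambda_1/4$ and there is no solution at $\lambda_*$ \cite{BN}. For general domains, Brezis \cite{Br} conjectured an answer in terms of the mass $m_\lambda(x)$, the value at the pole $x$ of the regular part of the Green function of $-\Delta-\lambda$. This quantity also appears in Schoen's solution of the Yamabe problem \cite{Sch}. The conjecture was proved by Druet.

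\begin{theorem}[Druet \cite{Dr}]\label{TD}
Let $p=2$, $N=3$ and $0\le\lambda<\lambda_1$. The following are equivalent:
\[
\text{\rm(a)}\ \ m_\lambda(x)>0\text{ for some }x\in\Omega;\qquad
\text{\rm(b)}\ \ S_\lambda<\Sob;\qquad
\text{\rm(c)}\ \ S_\lambda\text{ is attained.}
\]
In particular, $S_{\lambda_*}$ is not attained.
\end{theorem}

See \cite{Es} for another proof and \cite{DK} for the fractional Laplacian. The closest work on the $p$-Laplacian is that of Angeloni and Esposito \cite{AE1,AE2}. For $2\le p<N<2p$, they define the mass and prove (a)$\Rightarrow$(b)$\Rightarrow$(c). They obtain (c)$\Rightarrow$(a) under the hypothesis that $S_{\lambda_*}$ is not attained, since Druet's proof of this fact is specific to $p=2$. Two questions were left open. Does the hypothesis always hold, so that Theorem~\ref{TD} extends to the $p$-Laplacian? And is there a mass in the remaining critical dimensions?

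We answer both in Section~\ref{S2}. The mass exists whenever $p<N<p^2$ (Theorem~\ref{T1}). In this whole range, either $S_{\lambda_*}$ is attained or (a), (b), (c) are equivalent (Theorem~\ref{T2}). Our main result, Theorem~\ref{T3}, is that the hypothesis fails and Theorem~\ref{TD} does not extend. For $N\ge3$ and $p$ close to $N$, there are ellipsoids in which both (c)$\Rightarrow$(b) and (b)$\Rightarrow$(a) are false.

The compactness argument follows a scheme that Rai and Goel \cite{RG} used to decide when the coupling threshold of a normalized Caffarelli--Kohn--Nirenberg problem is positive. They observe that, when the extremal does not have finite $L^2$ norm, the $L^2$ norm of a concentrating ground state lies in its tail. They follow the ground states to the threshold in Emden--Fowler variables. They bound the tail first with a non-optimal rate, and then with the exact rate, using the integrability of the potential that the first bound provides. The Pohozaev identity then decides whether concentration is possible.

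For \eqref{P}, the Sobolev extremals lie outside $L^p(\R^N)$ when $N<p^2$, and the same steps can be carried out. Our solutions are not radial and the operator is not linear. We therefore replace the Bessel functions of \cite{RG} by the Green function, and obtain the exact rate from a weak Lebesgue estimate. Emden--Fowler variables are used at the pole, where the equation becomes a small perturbation of a linear equation on a cylinder.

The counterexample has the following heuristic explanation. Let $\eps:=N-p$ be small, and let the domain be close to $B'\times\R^2$, where $B'$ is the unit ball of $\R^{N-2}$. For $\lambda$ near the bottom of the spectrum, functions can spread over a large distance $R$ in the two long directions at bounded cost. Their Sobolev quotient is then of order $R^{-2\eps/N}$. Since $\Sob$ is of order $\eps^{p-1}$, ground states appear when $\log R$ is of order $\eps^{-1}|\log\eps|$. The Green function, however, has size $(\log R)^{1/(p-1)}$ at unit distance from its pole, while the fundamental solution has size $\eps^{-1}$ there. So the mass stays negative until $\log R$ is of order $\eps^{1-p}$. For $p>2$, this happens much later.

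Theorems~\ref{T1} and~\ref{T2}(i),~(ii) extend \cite{AE1,AE2}, and the use of the Pohozaev identity to detect a zero of the mass is due to \cite{Dr,AE2}. The test functions come from $p$-harmonic transplantation \cite{Fl}, and the lower bound for the ground state representation is that of \cite{PTT}. To our knowledge, Theorems~\ref{T2}(iii) and~\ref{T3} have no earlier counterpart.

Section~\ref{S2} fixes the setting and states the results. Section~\ref{S3} constructs the mass, Section~\ref{S4} studies the limit $\lambda\to\lambda_*$, and Section~\ref{S5} treats ellipsoids. The Appendix lists the standard facts (P1)--(P6) that we use and estimates the test functions.

\section{Functional framework and main results}\label{S2}

From now on, $1<p<N<p^2$. Functions in $W^{1,p}_0$ and Green functions are extended by zero, and $C,c$ denote positive constants. We set $p':=\frac p{p-1}$ and
\[
\gamma:=\frac{N-p}{p-1},\qquad\sigma:=p-\gamma,\qquad
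\Phi(x):=c_p|x|^{-\gamma},\qquad c_p:=\gamma^{-1}|\mathbb S^{N-1}|^{-\frac1{p-1}},
\]
so that $-\Delta_p\Phi=\delta_0$. We shall use the identities
\begin{equation}\label{alg}
(\gamma+1)(p-1)=N-1,\qquad N-p\gamma=\sigma,\qquad\gamma(p^*-1)=N+p'.
\end{equation}
The condition $N<p^2$ is equivalent to $\sigma>0$, that is, to $\Phi^p\in L^1_{\rm loc}(\R^N)$.

The map $\lambda\mapsto S_\lambda$ is continuous and nonincreasing on $[0,\lambda_1]$, with $S_0=\Sob$ and $S_{\lambda_1}=0$. For $\lambda_*<\lambda<\lambda_1$ it is attained \cite{GV}. For $\lambda<\lambda_*$ it is not, since a minimizer would give $S_{\lambda_*}<\Sob$. A suitable multiple of a nonnegative minimizer is a ground state $u$, and $\int u^{p^*}=S_\lambda^{N/p}$.

\begin{definition}
Let $D$ be a bounded $C^2$ domain or a half-space, $x_0\in D$ and $\lambda\ge0$. A Green function with pole $x_0$ is a function $G\in C^1(\overline D\setminus\{x_0\})$ with $0\le G\le C|x-x_0|^{-\gamma}$ that vanishes on $\partial D$, solves $-\Delta_pG=\lambda G^{p-1}$ weakly in $D\setminus\{x_0\}$, and satisfies, for small $r>0$,
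\begin{equation}\label{flux}
\int_{\partial B_r(x_0)}F[G]=1+\lambda\int_{B_r(x_0)}G^{p-1},\qquad F[G]:=-|\na G|^{p-2}\partial_rG .
\end{equation}
\end{definition}

Condition \eqref{flux} expresses that $-\Delta_pG-\lambda G^{p-1}=\delta_{x_0}$.

\begin{theorem}[The mass]\label{T1}
For $0\le\lambda<\lambda_1$ and $x_0\in\Omega$, there is exactly one Green function $G$ in $\Omega$ with pole $x_0$, and the limit
\[
m_\lambda(x_0):=\lim_{x\to x_0}\big(G(x)-\Phi(x-x_0)\big)
\]
exists and is finite. The map $\lambda\mapsto m_\lambda(x_0)$ is strictly increasing, and $m_0(x_0)<0$.
\end{theorem}

\begin{theorem}[Alternative at the threshold]\label{T2}
Let $0\le\lambda<\lambda_1$.
\begin{itemize}
\item[(i)] If $m_\lambda(x)>0$ for some $x\in\Omega$, then $S_\lambda<\Sob$. In particular, $m_{\lambda_*}\le0$ in $\Omega$.
\item[(ii)] If $S_{\lambda_*}$ is not attained, then $\max_\Omega m_{\lambda_*}=0$, and the statements {\rm(a), (b), (c)} of Theorem~\ref{TD} are equivalent.
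\item[(iii)] If $m_{\lambda_*}<0$ in $\Omega$, then $S_{\lambda_*}$ is attained, $\lambda_*>0$, and \eqref{P} has a solution for all $\lambda<\lambda_*$ close enough to $\lambda_*$.
\end{itemize}
\end{theorem}

For $N\ge3$ and $L\ge1$, consider the ellipsoid
\[
E_L:=\big\{(x',x'')\in\R^{N-2}\times\R^2:\ |x'|^2+L^{-2}|x''|^2<1\big\}.
\]

\begin{theorem}[Failure of the Brezis--Druet characterization]\label{T3}
For every $N\ge3$ there is $p_0\in(2,N)$ with the following property. If $p_0<p<N$ and $\Omega=E_L$ with $L\ge L_0(N,p)$, then:
\begin{itemize}
\item[(i)] $S_{\lambda_*}=\Sob$ is attained;
\item[(ii)] for all $\lambda>\lambda_*$ close enough to $\lambda_*$, one has $S_\lambda<\Sob$, although $m_\lambda(x)<0$ for every $x\in\Omega$;
\item[(iii)] \eqref{P} has a solution for all $\lambda<\lambda_*$ close enough to $\lambda_*$.
\end{itemize}
\end{theorem}

\begin{rem}
The exponents in Theorem~\ref{T3} satisfy $2<p<N<2p$, so the non-attainment hypothesis of \cite{AE2} cannot be removed. We do not determine all pairs $(p,N)$ for which it can fail. In particular, we do not know whether it holds for $p<2$, or for $N=3$ and $p$ close to $2$.
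\end{rem}

\section{Tail estimates and the Green function}\label{S3}

The first lemma gives the exact decay rate in an averaged form. Its first step is the truncation argument of \cite{BBG}. The condition $N<p^2$ then allows us to absorb the term containing $\lambda$.

\begin{lemma}\label{Ltail}
Let $0\le\lambda\le\bar\lambda<\lambda_1$ and $0\le f\in L^\infty(\Omega)$. Let $0\le u\in W^{1,p}_0(\Omega)$ solve $-\Delta_pu=\lambda u^{p-1}+f$. Then, for every ball $B_r\subset\R^N$,
\[
\Big(\frac1{|B_r|}\int_{B_r}u^p\Big)^{1/p}\le C\,\|f\|_1^{\frac1{p-1}}\,r^{-\gamma},\qquad C=C(\Omega,p,\bar\lambda).
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\|f\|_1=1$. Put $A:=\|u\|_p$ and $u_t:=\min\{u,t\}$. Testing with $u_t$ gives $\int|\na u_t|^p\le Ct(1+A)^{p-1}$. By the Sobolev inequality,
\begin{equation}\label{weak}
|\{u>t\}|\le C\Big(\frac{1+A}t\Big)^{N/\gamma},\qquad t>0.
\end{equation}
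The same test also gives
\[
(\lambda_1-\bar\lambda)\int u_t^p\le Q_\lambda(u_t)\le t+\lambda\int_{\{u>t\}}u^p .
\]
Since $N/\gamma>p$, we deduce from \eqref{weak}, with $t=K(1+A)$, that
\[
A^p\le Ct+C\int_{\{u>t\}}u^p\le CK(1+A)+CK^{p-N/\gamma}(1+A)^p .
\]
Fixing $K$ large, we find $A\le C$. Then \eqref{weak} yields $\int_{B_r}u^p\le C|B_r|^{1-p\gamma/N}$.
\end{proof}

For $\lambda=0$, the next expansion goes back to Kichenassamy and V\'eron \cite{KV}.

\begin{lemma}[Emden--Fowler variables]\label{LEF}
Let $G$ be a Green function with pole $0$. Then there is $m\in\R$ such that, as $x\to0$,
\begin{equation}\label{exp}
G=\Phi+m+o(1),\qquad\na G=\na\Phi+o(|x|^{-1}).
\end{equation}
If $\lambda=0$, then $m<0$.
\end{lemma}

\begin{proof}
\step{Step 1. The leading term.} The functions $G_\varrho(y):=\varrho^\gamma G(\varrho y)$ solve $-\Delta_pG_\varrho=\lambda\varrho^pG_\varrho^{p-1}$. By (P1), they are precompact in $C^1_{\rm loc}(\R^N\setminus\{0\})$ as $\varrho\to0$. By \eqref{flux}, every limit $W$ is $p$-harmonic with $\int_{\partial B_1}F[W]=1$.

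Let $A:=\limsup_{x\to0}G/\Phi$, realized along a sequence $x_j$, and take $\varrho_j:=|x_j|$. The corresponding limit satisfies $0\le W\le A\Phi$, with equality in the second inequality at some point. As $W\not\equiv0$, we have $A>0$. By (P2), $W=A\Phi$, and the flux gives $A=1$. Thus $G/\Phi\to1$ uniformly on the spheres $|x|=\varrho_j$.

Since $G$ is $p$-superharmonic, comparison between consecutive spheres gives $\liminf_{x\to0}G/\Phi\ge1$. Hence $G_\varrho\to\Phi$ in $C^1_{\rm loc}$, and in $C^2_{\rm loc}$ by Schauder estimates.

\step{Step 2. The function $h:=G-\Phi$ is bounded.} For $\eta\in(0,1)$ and $r=|x|$, let $w:=(1+\eta)\Phi-Kr^\sigma$. With $K':=K\sigma/(c_p\gamma)$, \eqref{alg} gives
\[
|\mathbb S^{N-1}|\,r^{N-1}|w'|^{p-1}=(1+\eta+K'r^p)^{p-1}.
\]
Hence $-\Delta_pw\ge cK'r^{p-N}$ as long as $K'r^p\le1$. Also, $\lambda G^{p-1}\le Cr^{p-N}$. We can therefore fix $K$ large and $r_0$ small, independently of $\eta$, so that $-\Delta_pw\ge-\Delta_pG\ge0$ for $0<r<r_0$. By Step~1 and comparison,
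\[
(1-\eta)\Phi-C\le G\le w+C\qquad(0<r<r_0),
\]
with $C$ independent of $\eta$. Now let $\eta\to0$.

\step{Step 3. The limit of $h$.} Subtracting the equations for $G$ and $\Phi$, we get
\[
-\operatorname{div}(\mathcal A\na h)=\lambda G^{p-1},\qquad\mathcal A:=\int_0^1Da(\na\Phi+t\na h)\,dt,\qquad a(\xi):=|\xi|^{p-2}\xi .
\]
Write $x=e^s\theta$, with $\theta\in\mathbb S^{N-1}$, and divide by $r^{-2}|\na\Phi|^{p-2}$. By Step~1, the equation becomes
\[
\mathcal Lh=O(e^{\sigma s}),\qquad\mathcal L=(p-1)(\partial_s^2+\gamma\partial_s)+\Delta_\theta+\mathcal L',
\]
where $\mathcal L'$ contains only derivatives of orders one and two, with coefficients tending to $0$ as $s\to-\infty$. In particular, $\mathcal Le^{\sigma s}\ge ce^{\sigma s}$ near $s=-\infty$. So $h+Ke^{\sigma s}$ is a subsolution there if $K$ is large.

Let $m:=\liminf_{x\to0}h$, realized along a sequence $y_j$, and let $\eta>0$. The Harnack inequality for $h-m+\eta\ge0$ gives $h\le m+C\eta+o(1)$ on the spheres $|x|=|y_j|$. The maximum principle between these spheres yields $\limsup_{x\to0}h\le m+C\eta$. Thus $h\to m$. Interior gradient estimates then give $|\partial_sh|+|\na_\theta h|\to0$, which proves \eqref{exp}.

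\step{Step 4. The case $\lambda=0$.} Comparison with $(1+\eta)\Phi+\eta$ shows that $G\le\Phi$ in $D$. Since $G$ vanishes on $\partial D$, (P2) gives $G<\Phi$. So $G\le\Phi-c$ on some small sphere. Inside it, comparison gives $G\le(1+\eta)\Phi-c$ for every $\eta>0$. Hence $m\le-c$.
\end{proof}

\step{Proof of Theorem~\ref{T1}.} Assume $x_0=0$. Let $f_j$ be the characteristic function of $B_{1/j}$ divided by $|B_{1/j}|$, and let $u_j\ge0$ minimize $\frac1pQ_\lambda(v)-\int f_jv$. By Lemma~\ref{Ltail} and (P3),
\[
u_j\le C|x|^{-\gamma}\ \text{ for }|x|\ge2/j,\qquad\int_{B_r}u_j^p\le Cr^\sigma .
\]
By (P1), a subsequence converges in $C^1_{\rm loc}(\overline\Omega\setminus\{0\})$ and in $L^p(\Omega)$. The limit is a Green function, and Lemma~\ref{LEF} provides its mass.

Now let $G$ and $\tilde G$ be Green functions for $\lambda\le\tilde\lambda$, with masses $m$ and $\tilde m$. By (P2), they are positive in $\Omega$ and comparable near $\partial\Omega$. Test their equations in $\Omega\setminus B_r$ with $G$ and $G^p\tilde G^{1-p}$, respectively. With $\Pi$ as in (P4), we obtain
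\[
\int_{\Omega\setminus B_r}\Big(\Pi(G,\tilde G)+(\tilde\lambda-\lambda)G^p\Big)=\int_{\partial B_r}\Big(G\,F[G]-G^p\tilde G^{1-p}F[\tilde G]\Big).
\]
By \eqref{exp}, $G^p\tilde G^{1-p}=\Phi+pm-(p-1)\tilde m+o(1)$. Both fluxes have positive densities on $\partial B_r$ and equal $1+O(r^p)$, and $r^p\Phi(r)\to0$. Letting $r\to0$, we find
\[
\int_\Omega\Pi(G,\tilde G)+(\tilde\lambda-\lambda)\int_\Omega G^p=(p-1)(\tilde m-m).
\]
This proves strict monotonicity. If $\lambda=\tilde\lambda$, exchanging $G$ and $\tilde G$ gives $m=\tilde m$ and $\Pi(G,\tilde G)=0$. Then $G/\tilde G$ is constant, and the constant is $1$ by \eqref{exp}. \qed

\section{The threshold \texorpdfstring{$\lambda_*$}{lambda*} and the limit \texorpdfstring{$\lambda\to\lambda_*$}{lambda to lambda*}}\label{S4}

\begin{prop}\label{Pblow}
Let $\lambda_k\ge\lambda_*$ with $\lambda_k\to\lambda_*$, and let $u_k$ be a ground state for $\lambda_k$. If $\|u_k\|_\infty\to\infty$, then $m_{\lambda_*}(x_0)=0$ for some $x_0\in\Omega$.
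\end{prop}

\begin{proof}
We pass to subsequences freely. Let $x_k$ be a maximum point of $u_k$, and set
\[
\mu_k:=u_k(x_k)^{-\frac p{N-p}},\qquad d_k:=\operatorname{dist}(x_k,\partial\Omega),\qquad v_k(y):=\mu_k^{\frac{N-p}p}u_k(x_k+\mu_ky).
\]
Then $0\le v_k\le v_k(0)=1$ and $\int v_k^{p^*}\le\Sob^{N/p}$. In $\Omega_k:=(\Omega-x_k)/\mu_k$,
\[
-\Delta_pv_k=\lambda_k\mu_k^pv_k^{p-1}+v_k^{p^*-1}.
\]

\step{Step 1. The profile.} The norms $\|\na v_k\|_p$ are bounded, because $\lambda_*<\lambda_1$. By (P1), $v_k$ converges locally uniformly to a function $V$ with $V(0)=1$. It solves $-\Delta_pV=V^{p^*-1}$ in $\R^N$, or in a half-space with zero boundary values. Hence
\[
\int|\na V|^p=\int V^{p^*}\le\Sob^{N/p}.
\]
By the Sobolev inequality, equality holds and $V$ is an extremal. So $V>0$ in $\R^N$. It follows that
\begin{equation}\label{strong}
\eps_k:=\mu_k/d_k\to0,\qquad v_k\to V\ \text{ in }L^{p^*}(\R^N).
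\end{equation}

We claim that $|y|^{\frac{N-p}p}v_k\le C$. Otherwise, let $y_k$ maximize this function and put $\varrho_k:=v_k(y_k)^{-p/(N-p)}\ge1$, so that $|y_k|/\varrho_k\to\infty$. On $B_{\varrho_k}(y_k)$ we have $v_k\le2v_k(y_k)$ for large $k$. Also, $\mu_k\varrho_k\le\mu_k|y_k|\le C$. Thus $-\Delta_pv_k\le C\varrho_k^{-p}v_k^{p-1}$ in this ball, and (P3) gives $\int_{B_{\varrho_k}(y_k)}v_k^{p^*}\ge c$. These balls go to infinity, which contradicts \eqref{strong}.

Consequently, $\lambda_k\mu_k^p+v_k^{p^*-p}\le C|y|^{-p}$ in $\Omega_k$, and (P3) yields
\begin{equation}\label{mean}
v_k(y)\le C\Big(|y|^{-N}\int_{B_{|y|/2}(y)}v_k^p\Big)^{1/p}.
\end{equation}

\step{Step 2. Decay with a non-optimal rate.} Fix $\theta<1$ so close to $1$ that
\[
(1-\theta)p<1,\qquad q:=p^*\,\frac{p-1+\theta}p>p,\qquad\theta\Big(\frac p{p-1+\theta}\Big)^p>\frac{\lambda_*}{\lambda_1}.
\]
By the first condition and the Hopf lemma, $v_k^\theta\in W^{1,p}_0(\Omega_k)$. Test the equation with this function and write $z_k:=v_k^{(p-1+\theta)/p}$. The third condition and H\"older's inequality give, for large $k$ and every $R>0$,
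\[
c\|\na z_k\|_p^p\le\int v_k^{p^*-p}z_k^p\le|B_R|+\|v_k\|_{L^{p^*}(\{|y|>R\})}^{p^*-p}\|z_k\|_{p^*}^p .
\]
By \eqref{strong}, the last term can be absorbed if $R$ is large. Hence $\|v_k\|_q\le C$, and \eqref{mean} gives $v_k\le C|y|^{-N/q}$. Since $q<p^*$, there is $\kappa>0$ such that
\begin{equation}\label{rough}
v_k^{p^*-p}\le C|y|^{-p-\kappa}.
\end{equation}

\step{Step 3. Decay with the exact rate.} Let $M_k:=\int v_k^{p^*-1}$. Apply Lemma~\ref{Ltail} to $u_k$, with $f=u_k^{p^*-1}$, and rescale. Together with \eqref{mean}, this gives
\[
v_k^{p-1}\le CM_k|y|^{p-N}.
\]
By \eqref{rough}, it follows that
\[
M_k\le|B_R|+CM_k\int_{|y|>R}|y|^{-N-\kappa}\,dy\le|B_R|+CM_kR^{-\kappa}.
\]
Taking $R$ large, we obtain $M_k\le C$. Therefore
\begin{equation}\label{exact}
v_k\le C(1+|y|)^{-\gamma}.
\end{equation}
By \eqref{alg} and dominated convergence, $v_k^{p^*-1}\to V^{p^*-1}$ in $L^1(\R^N)$.

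\step{Step 4. The tail.} Define $w_k(z):=M_k^{-1/(p-1)}\eps_k^{-\gamma}v_k(z/\eps_k)$ on $(\Omega-x_k)/d_k$, a domain that contains $B_1$. Then $w_k\le C|z|^{-\gamma}$ by \eqref{exact}, and
\[
-\Delta_pw_k=\lambda_kd_k^pw_k^{p-1}+\Lambda_kw_k^{p^*-1},\qquad\Lambda_k:=M_k^{\frac{p^*-p}{p-1}}\eps_k^{p'}\to0 .
\]
The last term of the equation equals $M_k^{-1}\eps_k^{-N}v_k^{p^*-1}(z/\eps_k)$, and so it converges to $\delta_0$.

Let $d:=\lim d_k$ and $x_0:=\lim x_k$. By (P1), $w_k$ converges in $C^1_{\rm loc}$ away from $0$, up to the boundary, to a Green function $G$ with pole $0$ and parameter $\lambda_*d^p$. Its domain is $(\Omega-x_0)/d$ if $d>0$, and a half-space if $d=0$. Since $\sigma>0$, we also have $w_k\to G$ in $L^p(B_1)$. Let $m$ be the mass of $G$.

\step{Step 5. Conclusion.} Apply the Pohozaev identity (P5) to $w_k$ in $B_r$, with $r<1$, and let $k\to\infty$. We obtain
\[
\int_{\partial B_r}\Big[-F[G]\Big(r\partial_rG+\frac{N-p}pG\Big)-\frac rp|\na G|^p\Big]
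=\lambda_*d^p\Big(\int_{B_r}G^p-\frac rp\int_{\partial B_r}G^p\Big)=O(r^\sigma).
\]
For $G=\Phi$, the left-hand side vanishes, and each of its terms has size $r^{-\gamma}$. By \eqref{exp}, $\na G=\na\Phi+o(r^\gamma)|\na\Phi|$ and $G=\Phi+m+o(1)$. The left-hand side therefore tends to $-\frac{N-p}pm$ as $r\to0$. Hence $m=0$.

If $d=0$, this contradicts the last statement of Lemma~\ref{LEF}. So $d>0$, $x_0\in\Omega$, and $m_{\lambda_*}(x_0)=d^{-\gamma}m=0$.
\end{proof}

\step{Proof of Theorem~\ref{T2}.} (i) This is Proposition~\ref{Ptest} in the Appendix.

(iii) Assume that $m_{\lambda_*}<0$ in $\Omega$, and take ground states $u_k$ for $\lambda_k\downarrow\lambda_*$. They are uniformly bounded by Proposition~\ref{Pblow}. By (P1), a subsequence converges in $C^1(\overline\Omega)$ to a ground state for $\lambda_*$. In particular, $\lambda_*>0$, since $S_0$ is not attained.

Proposition~\ref{Pblow}, with $\lambda_k=\lambda_*$, also bounds all ground states for $\lambda_*$ in $L^\infty$. So there is $\delta>0$ such that every minimizer $v$ of $S_{\lambda_*}$ with $\|v\|_{p^*}=1$ satisfies $\|v\|_p\ge2\delta$. For $\lambda\le\lambda_*$, let
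\[
I_\lambda:=\inf\big\{Q_\lambda(v):\ v\in W^{1,p}_0(\Omega),\ \|v\|_{p^*}=1,\ \|v\|_p\ge\delta\big\}.
\]
Then $\Sob\le I_\lambda\le\Sob+C(\lambda_*-\lambda)$.

Let $v$ be the weak limit of a nonnegative minimizing sequence. Then $\|v\|_p\ge\delta$, so $t:=\|v\|_{p^*}^{p^*}\in[t_0,1]$, with $t_0>0$ independent of $\lambda$. The function $v/\|v\|_{p^*}$ is admissible. With $\vartheta:=p/p^*$, (P6) therefore gives
\[
I_\lambda\ge Q_\lambda(v)+\Sob(1-t)^\vartheta\ge I_\lambda t^\vartheta+\Sob(1-t)^\vartheta .
\]
Since $\sup_{t_0\le t<1}(1-t^\vartheta)/(1-t)^\vartheta<1$, this forces $t=1$ when $\lambda$ is close to $\lambda_*$. Thus $I_\lambda$ has a minimizer $v_\lambda\ge0$.

As $\lambda\uparrow\lambda_*$, the functions $v_\lambda$ form a minimizing family for $I_{\lambda_*}=\Sob$. By the same argument, their weak limits are normalized minimizers of $S_{\lambda_*}$. Hence $\|v_\lambda\|_p>\delta$ for $\lambda$ close to $\lambda_*$. The second constraint is then inactive, and a multiple of $v_\lambda$ solves \eqref{P}.

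(ii) By (i) and (iii), $\max_\Omega m_{\lambda_*}=0$. We already know that (a)$\Rightarrow$(b)$\Rightarrow$(c). If (c) holds, then $\lambda>\lambda_*$, and (a) follows from the strict monotonicity in Theorem~\ref{T1}. \qed

\section{Attainment of the threshold in flat ellipsoids}\label{S5}

In this section, $N\ge3$ and $\eps:=N-p\in(0,\frac12]$. Thus $p\ge\frac52$, $\gamma\le\frac13$ and $N<p^2$. All constants depend only on $N$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly in all other data.

\subsection{An inequality on the cylinder}

Let $B'$ be the unit ball of $\R^{N-2}$ and $\Cyl:=B'\times\R^2$. Let $\ell$ be the first Dirichlet eigenvalue of $-\Delta_p$ in $B'$, and let $\psi$ be its positive eigenfunction, with $\psi(0)=1$. It is radial and decreasing, and
\[
r^{N-3}|\psi'(r)|^{p-1}=\ell\int_0^rs^{N-3}\psi(s)^{p-1}\,ds .
\]
This gives $|\psi'|^{p-1}\le\ell$, and so $\ell\ge1$ because $\psi(1)=0$. A fixed test function shows that $\ell\le C$. Hence there is $b=b(N)\in(0,1)$ such that
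\begin{equation}\label{psi}
\psi\ge\tfrac12\ \text{ for }|x'|\le b,\qquad|\na\psi|\ge c\ \text{ on }A:=\{b/2<|x'|<b\}.
\end{equation}

\begin{lemma}\label{Lcyl}
\begin{itemize}
\item[(i)] For $R\ge2$, every unit disc $D\subset\R^2$ and every $v\in W^{1,p}_0(\Cyl)$,
\[
\int_{B'\times D}|v|^p\le C\log R\;Q_\ell(v)+CR^{-2\eps/N}\|v\|_{p^*}^p .
\]
\item[(ii)] The infimum of $Q_\ell(v)/\|v\|_{p^*}^p$ over $C_c^\infty(\Cyl)\setminus\{0\}$ is $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $v\ge0$ is Lipschitz, with compact support in $\Cyl$, and that $D$ is centered at $0$. Put $\xi:=v/\psi$. Since $\psi(x')$ solves $-\Delta_p\psi=\ell\psi^{p-1}$ in $\Cyl$, (P4) gives
\begin{equation}\label{gsr}
Q_\ell(v)=\int\Pi(v,\psi)\ge c\int\Big(\psi^p|\na\xi|^p+\xi^{p-2}|\na\psi|^{p-2}\psi^2|\na\xi|^2\Big).
\end{equation}
Let $g(x''):=\big(\int_A\xi^p\,dx'\big)^{1/2}$. By \eqref{psi}, \eqref{gsr} and H\"older's inequality,
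\begin{equation}\label{g}
\int_{\R^2}|\na g|^2\le\int_{A\times\R^2}|\na\xi^{p/2}|^2\le CQ_\ell(v),\qquad\|g^2\|_{L^{p^*/p}(\R^2)}\le C\|v\|_{p^*}^p .
\end{equation}

Next we show that, for fixed $x''$,
\begin{equation}\label{cross}
\int_{B'}v^p\,dx'\le Cg^2+C\int_{B'}\psi^p|\na\xi|^p\,dx'.
\end{equation}
On $\{|x'|<b\}$ this follows from the Poincar\'e inequality and \eqref{psi}. For $b/2<r_0<b<r<1$ and $|\omega|=1$, the monotonicity of $\psi$ gives
\[
v(r\omega)\le\xi(r_0\omega)+\int_{r_0}^r\psi(s)|\na\xi(s\omega)|\,ds .
\]
Raising this to the power $p$ and integrating in $r_0$, $r$ and $\omega$ completes the proof of \eqref{cross}.

Let $\bar g(\varrho)$ be the mean of $g$ on the circle $|x''|=\varrho$. We have $p/p^*=\eps/N$. By \eqref{g} and H\"older's inequality on the annulus $R<|x''|<2R$, there is $\varrho\in(R,2R)$ with
\[
\bar g(\varrho)^2\le CR^{-2\eps/N}\|v\|_{p^*}^p .
\]
The Cauchy--Schwarz and Poincar\'e inequalities give, respectively,
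\[
|\bar g(1)-\bar g(\varrho)|^2\le\frac{\log\varrho}{2\pi}\int_{\R^2}|\na g|^2,\qquad\int_Dg^2\le C\bar g(1)^2+C\int_D|\na g|^2 .
\]
Now integrate \eqref{cross} over $D$, and use these three bounds with \eqref{gsr} and \eqref{g}.

(ii) Fix $0\le\chi\in C_c^\infty(\R^2)$ with $\chi\not\equiv0$, and let $v:=\psi(x')\chi(x''/R)$. The gradients of the two factors are orthogonal and $p\ge2$. Hence
\[
|\na v|^p\le\chi(x''/R)^p|\na\psi|^p+CR^{-2}
\]
on the support of $v$, which has measure at most $CR^2$. Since $\int_{B'}(|\na\psi|^p-\ell\psi^p)=0$, we get $0\le Q_\ell(v)\le C$. On the other hand, $\|v\|_{p^*}\to\infty$ as $R\to\infty$. We conclude by density.
\end{proof}

\subsection{The sign of the mass}

\begin{prop}\label{Pneg}
There is $p_0=p_0(N)\in[N-\frac12,N)$ with the following property. Let $p_0<p<N$, let $\Omega\subset\Cyl$ be a bounded $C^2$ domain, and let $0\le\lambda\le\ell$ satisfy $S_\lambda\ge\Sob/2$. Then $m_\lambda<0$ in $\Omega$.
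\end{prop}

\begin{proof}
Since $S_\lambda>0$, we have $\lambda<\lambda_1$. Fix $x_0\in\Omega$, and let $G$ be the Green function with pole $x_0$. All balls below are centered at $x_0$. We put $r:=|x-x_0|$ and regard $\Phi$ as a function of $r$.

\step{Step 1. A barrier at the pole.} For $0<\rho\le\frac12$ and $K\ge\rho^{-1}$, let
\[
w(r):=\Phi(r)-\Phi(\rho)+K\big(2-\sqrt{r/\rho}\big),\qquad0<r\le\rho .
\]
Since $c_p\gamma\le C$ and $\gamma\le\frac13$, we have $\Phi(r)-\Phi(\rho)\le Cr^{-\gamma}\log(\rho/r)\le C\rho^{-1}\sqrt{\rho/r}$. Thus
\begin{equation}\label{wup}
w\le CK\sqrt{\rho/r},
\end{equation}
with $C$ independent of $\rho$. Moreover, $-r^{\gamma+1}w'=c_p\gamma+z$, where $z:=\frac K{2\sqrt\rho}r^{\gamma+1/2}$ is increasing. As $p\ge2$,
\[
-\Delta_pw=r^{1-N}\big((c_p\gamma+z)^{p-1}\big)'\ge r^{1-N}(z^{p-1})'\ge c\rho^{-p}\big(K\sqrt{\rho/r}\big)^{p-1}.
\]
We now fix $\rho=\rho(N)$ so small that $-\Delta_pw>\ell w^{p-1}$, and we take
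\[
K:=\rho^{-1}+\max_{\partial B_\rho}G .
\]

Then $G\le w$ in $B_\rho\setminus\{x_0\}$. Indeed, $G/w\to1$ at $x_0$, $G\le w$ on $\partial B_\rho$, and $G=0$ outside $\Omega$. If $\tau:=\sup G/w>1$, the supremum is therefore attained at an interior point of $\Omega\cap B_\rho$. There $\na G=\tau\na w\ne0$, so $G$ is $C^2$ near that point, and
\[
\lambda G^{p-1}=-\Delta_pG\ge-\Delta_p(\tau w)>\ell G^{p-1}.
\]
This is impossible. In particular,
\begin{equation}\label{mK}
m_\lambda(x_0)\le2K-\Theta,\qquad\Theta:=\Phi(\rho).
\end{equation}
It remains to prove that $K=o(1)\Theta$. The definition of $c_p$ and Talenti's formula for $\Sob$ \cite{Ta} give
\begin{equation}\label{sizes}
c\eps^{-1}\le\Theta\le C\eps^{-1},\qquad\Sob\ge c\eps^{p-1}.
\end{equation}

\step{Step 2. Removing the pole.} Let $t:=2K+\Theta$ and $E:=B_\rho\cap\{G>t\}$. Since $G\le\Phi-\Theta+2K$ in $B_\rho$, we have $\Phi>2\Theta$ on $E$. That is, $E\subset B_{r_1}$ with $r_1:=2^{-1/\gamma}\rho$. By \eqref{wup} and \eqref{sizes},
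\begin{equation}\label{small}
\int_EG^p\le CK^pr_1,\qquad r_1\Theta^{p-1}=o(1).
\end{equation}
Define $v:=t$ on $E\cup\{x_0\}$, and $v:=G$ elsewhere. This function is Lipschitz, vanishes on $\partial\Omega$, and is constant near $x_0$. Testing the equation of $G$ with $v$ and using \eqref{flux}, we get
\begin{equation}\label{Qv}
Q_\lambda(v)=t+\lambda\int_E\big(tG^{p-1}-t^p\big)\le2K+\Theta+CK^pr_1 .
\end{equation}

\step{Step 3. Conclusion.} By assumption, $Q_\ell(v)\le Q_\lambda(v)$ and $\|v\|_{p^*}^p\le2Q_\lambda(v)/\Sob$. Apply Lemma~\ref{Lcyl}(i) with $\log R=\eps^{-5/4}$. Since $p-1\ge\frac32$, \eqref{sizes} yields
\[
\int_{B_{2\rho}}v^p\le C\Big(\eps^{-5/4}+\eps^{1-p}e^{-\frac2N\eps^{-1/4}}\Big)Q_\lambda(v)=o(1)\,\Theta^{p-1}Q_\lambda(v).
\]
By (P3), $K^p\le C+C\int_{B_{2\rho}}G^p$. Together with \eqref{small} and \eqref{Qv}, this gives
\[
K^p\le C+CK^pr_1+o(1)\,\Theta^{p-1}\big(K+\Theta+K^pr_1\big).
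\]
Dividing by $\Theta^p$, we see that $X:=K/\Theta$ satisfies $X^p\le o(1)(1+X+X^p)$. Hence $X=o(1)$. By \eqref{mK}, $m_\lambda(x_0)\le-\Theta/2$ when $\eps$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Let $p_0$ be given by Proposition~\ref{Pneg}, and let $p_0<p<N$. By Lemma~\ref{Lcyl}(ii), there is $v\in C_c^\infty(\Cyl)$ with $Q_\ell(v)<\frac12\Sob\|v\|_{p^*}^p$. The ellipsoids $E_L$ increase to $\Cyl$, so $E_L$ contains the support of $v$ for all $L\ge L_0(N,p)$. For $\Omega=E_L$, the inequality $S_\lambda\ge\Sob/2$ then implies $\lambda<\ell$. By Proposition~\ref{Pneg},
\[
m_\lambda<0\ \text{ in }E_L\qquad\text{whenever }S_\lambda\ge\Sob/2 .
\]
This applies to $\lambda=\lambda_*$, so (i) and (iii) follow from Theorem~\ref{T2}(iii). By continuity, $\Sob/2\le S_\lambda<\Sob$ for $\lambda$ slightly larger than $\lambda_*$, which proves (ii). \qed

\appendix
\section{Appendix}

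\subsection{Properties of solutions}

We use the following known facts.

\begin{itemize}
\item[(P1)] Weak solutions of \eqref{P} are bounded \cite{GV}. A bounded weak solution of $-\Delta_pu=f$, with $f$ bounded, satisfies $C^{1,\alpha}$ estimates in the interior \cite{To}, and up to any $C^2$ portion of the boundary on which it vanishes \cite{Li}. Where $u>0$ and $\na u\ne0$, our equations are uniformly elliptic and Schauder estimates apply.

\item[(P2)] The operator $-\Delta_p$ satisfies the weak comparison principle. A nonnegative $C^1$ $p$-superharmonic function in a domain is zero or positive, and in the second case the Hopf lemma holds \cite{Va}. If $W$ is $p$-harmonic in a domain not containing $0$, $A>0$, and $W\le A\Phi$ with equality at one point, then $W\equiv A\Phi$. Indeed, $\na\Phi\ne0$, so $A\Phi-W$ solves a uniformly elliptic linear equation near every contact point.

\item[(P3)] If $u\ge0$ and $-\Delta_pu\le Kr^{-p}u^{p-1}$ weakly in $B_r$, then \cite{Se}
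\[
\sup_{B_{r/2}}u\le C\Big(r^{-N}\int_{B_r}u^p\Big)^{1/p}.
\]
This applies to extensions by zero of solutions with zero boundary values. The constant depends on $K$, $N$ and $p$. It is uniform for $p\in[2,N]$, since Moser's iteration can be run with the fixed gain of integrability $\frac N{N-1}$.

\item[(P4)] For $u\ge0$ and $v>0$, put $\xi:=u/v$, $X:=\xi\na v$ and $Y:=v\na\xi$. Picone's identity \cite{AH} reads
\[
\Pi(u,v):=|\na u|^p-|\na v|^{p-2}\na v\cdot\na\frac{u^p}{v^{p-1}}=|X+Y|^p-|X|^p-p|X|^{p-2}X\cdot Y .
\]
Thus $\Pi\ge0$, with equality only where $\na\xi=0$. For $2\le p\le N$, Taylor's formula gives, as in \cite{PTT},
\[
\Pi\ge p\int_0^1(1-t)|X+tY|^{p-2}|Y|^2\,dt\ge c(N)\big(|Y|^p+|X|^{p-2}|Y|^2\big).
\]

\item[(P5)] If $w\ge0$ is a $C^1$ solution of $-\Delta_pw=\lambda w^{p-1}+\Lambda w^{p^*-1}$ near $\overline{B_r}$, then \cite{DMS}
\[
\int_{\partial B_r}\Big[-F[w]\Big(r\partial_rw+\frac{N-p}pw\Big)-\frac rp|\na w|^p+\frac{\lambda r}pw^p+\frac{\Lambda r}{p^*}w^{p^*}\Big]=\lambda\int_{B_r}w^p .
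\]

\item[(P6)] If $v_j\rightharpoonup v$ in $W^{1,p}_0(\Omega)$ and $\|v_j\|_{p^*}=1$, the concentration-compactness lemma \cite{Lio} gives
\[
\liminf_{j\to\infty}\|\na v_j\|_p^p\ge\|\na v\|_p^p+\Sob\big(1-\|v\|_{p^*}^{p^*}\big)^{p/p^*}.
\]
\end{itemize}

\subsection{Estimates for the transplanted extremals}

\begin{prop}\label{Ptest}
If $0\le\lambda<\lambda_1$ and $m:=m_\lambda(x_0)>0$ for some $x_0\in\Omega$, then $S_\lambda<\Sob$.
\end{prop}

\begin{proof}
Assume $x_0=0$, and let $G$ be the Green function with this pole. For $\mu>0$, set
\[
\Psi(t):=t\Big(1+\mu^{p'}(t/c_p)^{p'/\gamma}\Big)^{-\gamma/p'},\qquad\Xi(t):=\int_0^t\Psi'(s)^p\,ds .
\]
Then $U_\mu:=\Psi(\Phi)=c_p(\mu^{p'}+|x|^{p'})^{-\gamma/p'}$ attains $\Sob$ \cite{Ta}. Moreover, $0<\Psi'\le1$, and both $\Psi(t)$ and $\Xi(t)$ tend to $t$ as $\mu\to0$. Our test function is $v:=\Psi(G)\in W^{1,p}_0(\Omega)$.

Test the equations of $\Phi$ and $G$, outside $B_r$, with $\Xi(\Phi)$ and $\Xi(G)$, and let $r\to0$. This gives
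\[
\|\na U_\mu\|_p^p=\Xi(\infty),\qquad Q_\lambda(v)=\Xi(\infty)+\lambda\int_\Omega\big(G^{p-1}\Xi(G)-\Psi(G)^p\big).
\]
As $G\in L^p(\Omega)$, the last integral tends to $0$ as $\mu\to0$, by dominated convergence. By scaling, $\|\na U_\mu\|_p^p$ is a constant multiple of $\mu^{-\gamma}$. Therefore
\[
Q_\lambda(v)=\|\na U_\mu\|_p^p\,\big(1+o(\mu^\gamma)\big).
\]

Next, choose $\delta>0$ so that $G\ge\Phi+m/2$ in $B_\delta$. Then $v\ge U_\mu$ in $B_\delta$. For small $\mu$ and $\mu<|x|<2\mu$, we have $U_\mu\ge c\mu^{-\gamma}$ and $v\ge U_\mu+cm$. Also, $\int_{|x|>\delta}U_\mu^{p^*}\le C$. By \eqref{alg},
\[
\|v\|_{p^*}^{p^*}\ge\|U_\mu\|_{p^*}^{p^*}+cm\mu^{-p'}-C .
\]
Since $\|U_\mu\|_{p^*}^{p^*}$ is a constant multiple of $\mu^{-p'-\gamma}$, we conclude that
\[
S_\lambda\le\Sob\,\big(1+o(\mu^\gamma)\big)\big(1+cm\mu^\gamma\big)^{-p/p^*}<\Sob
\]
for small $\mu$.
\end{proof}

\begin{thebibliography}{99}
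\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.
\bibitem{AE1} S. Angeloni and P. Esposito, \emph{The Green function for $p$-Laplace operators}, preprint, 2022.
\bibitem{AE2} S. Angeloni and P. Esposito, \emph{The quasi-linear Brezis--Nirenberg problem in low dimensions}, J. Funct. Anal. 286 (2024).
\bibitem{BBG} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1995), 241--273.
\bibitem{Br} H. Brezis, \emph{Elliptic equations with limiting Sobolev exponents: the impact of topology}, Comm. Pure Appl. Math. 39 (1986), S17--S39.
\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.
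\bibitem{DMS} M. Degiovanni, A. Musesti and M. Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations 18 (2003), 317--334.
\bibitem{DK} N. De Nitti and T. K\"onig, \emph{Critical functions and blow-up asymptotics for the fractional Brezis--Nirenberg problem in low dimension}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{Dr} O. Druet, \emph{Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 125--142.
\bibitem{Eg} H. Egnell, \emph{Existence and nonexistence results for $m$-Laplace equations involving critical Sobolev exponents}, Arch. Rational Mech. Anal. 104 (1988), 57--77.
\bibitem{Es} P. Esposito, \emph{On some conjectures proposed by Ha\"im Brezis}, Nonlinear Anal. 56 (2004), 751--759.
\bibitem{Fl} M. Flucher, \emph{Variational Problems with Concentration}, Birkh\"auser, Basel, 1999.
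\bibitem{GP} J. Garc\'ia Azorero and I. Peral, \emph{Existence and nonuniqueness for the $p$-Laplacian: nonlinear eigenvalues}, Comm. Partial Differential Equations 12 (1987), 1389--1430.
\bibitem{GV} M. Guedda and L. V\'eron, \emph{Quasilinear elliptic equations involving critical Sobolev exponents}, Nonlinear Anal. 13 (1989), 879--902.
\bibitem{KV} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.
\bibitem{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.
\bibitem{PTT} Y. Pinchover, A. Tertikas and K. Tintarev, \emph{A Liouville-type theorem for the $p$-Laplacian with potential term}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 357--368.
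\bibitem{PS} P. Pucci and J. Serrin, \emph{Critical exponents and critical dimensions for polyharmonic operators}, J. Math. Pures Appl. 69 (1990), 55--83.
\bibitem{RG} A. Rai and D. Goel, \emph{Normalized solutions for a critical Caffarelli--Kohn--Nirenberg equation: the effect of the weights on the coupling range}, arXiv:2601.20513, 2026.
\bibitem{Sch} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. 20 (1984), 479--495.
\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.
\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.
\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.
\bibitem{Va} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.
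\end{thebibliography}
\end{document}
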